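\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\A{\mathbb{A}}
\def\H{{\rm H}}\def\MF{{\rm MF}}\def\TMF{{\rm TMF}}\def\KO{{\rm KO}}
\def\SL{{\rm SL}}\def\Lat{{\sf Lat}}\def\EFT{\hbox{-{\sf EFT}}}
\def\ch{{\rm ch}}\def\ph{{\rm ph}}\def\sTr{{\rm sTr}}\def\dR{{\rm d}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}\def\cT{\mathcal{T}}\def\cV{\mathcal{V}}
\def\uV{\underline{V}}\def\hot{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{The image of the Chern character for supersymmetric field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

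\begin{abstract}
We study which cohomology classes come from $2|1$-dimensional Euclidean field theories over a closed manifold. Every such class is weakly holomorphic, with Fourier coefficients in the image of real K-theory. Conversely, we construct field theories realizing all such classes when the manifold is stably a wedge of spheres, and away from an explicit finite set of primes in general. The modular discriminant occurs over $S^{24}$, so the Chern character of non-extended field theories does not factor through TMF. The construction requires the full moduli space of super Euclidean tori, which includes tori with nilpotent rotational holonomy. On this space the cocycle map is a bijection on concordance classes, and the secondary invariants proposed by Berwick-Evans vanish for all field theories.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $M$ be a closed manifold. Stolz and Teichner~\cite{ST11} define a category $2|1\EFT(M)$ of super Euclidean field theories over $M$, and conjecture that a fully extended version provides cocycles for topological modular forms. By evaluating field theories on nearly constant super tori, Berwick-Evans~\cite[Theorem~1.1]{BE1} obtained maps
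\begin{equation}\label{eq:BE}
2|1\EFT(M)\to C^\infty(\mathcal{L}^{2|1}_0(M))^{{\sf Euc}_{2|1}}\twoheadrightarrow \H(M;\MF)=\bigoplus_k\H^{2k}(M;\MF_k).
\end{equation}
Here $\MF_k$ denotes weak modular forms of weight $k$, with no condition at the cusp. His theorem leaves open which classes come from field theories, and what the second arrow forgets. We address both questions.

Write $\ch$ for the composite~\eqref{eq:BE}, with its $k$th component divided by $(4\pi)^k$. Let $\cI(M)\subset\H(M;\MF)$ consist of the classes whose expansion $\sum a_mq^m$ has $a_m=0$ for $m\ll0$ and has every $a_m$ in the image of the Pontryagin character $\ph\colon\KO(M)\to\H^{4*}(M;\C)$. Let $\Gamma_k\subset\H^{4k}(M;\C)$ be the image of stable cohomotopy $\pi^{4k}_s(M)$, multiplied by $2$ when $k$ is odd. Then $\bigoplus\Gamma_k$ has finite index in $\ph(\KO(M))$. Let $\nu(M)$ be the exponent of the quotient.

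\begin{thm}\label{thm}
For every closed manifold $M$,
$$
\nu(M)\cdot\cI(M)\ \subset\ \ch\big(2|1\EFT(M)\big)\ \subset\ \cI(M).
$$
If $M$ is stably a wedge of spheres, the image of $\ch$ is exactly $\cI(M)$. In general, $\nu(M)$ is not divisible by any odd prime $p$ with $2p+2>\dim M$.
\end{thm}

Thus the image is completely determined for spheres, tori and all products of spheres. The natural statement is that it equals $\cI(M)$ for every $M$. We neither prove nor disprove this; it remains undecided for $\mathbb{CP}^2$, where $\nu=2$.

In~\cite[\S1]{BE1} the map~\eqref{eq:BE} is expected to factor through a surjection onto $\TMF(M)$. Let $\MF^\Z_k$ denote the weakly holomorphic forms with integer coefficients, and normalize the Chern character of $\TMF$ to be the edge homomorphism $\pi_{2k}\TMF\to\MF_k^\Z$ on spheres.

\begin{cor}\label{cor}
The modular forms arising in top degree from field theories over $S^{4k}$ are exactly $\MF^\Z_{2k}$ for $k$ even and $2\MF^\Z_{2k}$ for $k$ odd. In particular $\Delta$ arises over $S^{24}$, and no map $2|1\EFT(S^{24})\to\TMF(S^{24})$ commutes with the Chern characters. On the other hand, if $p\ge5$ and $2p+2>\dim M$, the Chern characters of $2|1\EFT(M)$ and of $\TMF(M)$ generate the same $\Z_{(p)}$-module.
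\end{cor}

This concerns the non-extended theories in~\eqref{eq:BE}, and does not contradict the conjecture for extended ones.

A field theory has to be defined on every family of super tori, and there are more of these than $\mathcal{L}^{2|1}_0(M)$ sees. The two odd moduli used in~\cite{BE1} satisfy $\lambda_1\lambda_2=0$. This relation disappears once the holonomy may include a nilpotent rotation. Recall that functions in the middle of~\eqref{eq:BE} are triples of forms $(Z,Z_{\bar\tau},Z_v)$, and that the class of $\partial_{\bar\tau}Z_v-\partial_vZ_{\bar\tau}$ is proposed in~\cite[\S1.2]{BE1} as a secondary invariant of field theories.

\begin{thm}\label{thm2}
Let $\cT(M)$ be the stack of all super Euclidean tori with odd spin structure and a nearly constant map to $M$. The first arrow in~\eqref{eq:BE} factors through $C^\infty(\cT(M))$, and concordance classes of functions on $\cT(M)$ map bijectively to $\H(M;\MF)$. The form $\partial_{\bar\tau}Z_v-\partial_vZ_{\bar\tau}$ is exact for every field theory.
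\end{thm}

By contrast, the second arrow in~\eqref{eq:BE} is not injective on concordance classes (Remark~\ref{rmk:S3}).

\subsection{Outline of the proof}
There are three steps. In \S\ref{sec:tori} we classify super tori and prove Theorem~\ref{thm2}. In \S\ref{sec:int} we prove the upper bound.

\begin{prop}\label{prop:int}
Every field theory $E$ over $M$ has $\ch(E)\in\cI(M)$.
\end{prop}

In \S\ref{sec:constr} we construct field theories. A stable cohomotopy class is represented by a framed immersion. We couple free fermions to the normal coordinates by a potential that becomes infinite at the boundary of a tubular neighborhood, and sum over the sheets of the immersion.

\begin{prop}\label{prop:real}
Every element of $\bigoplus_k\Gamma_k\otimes\MF^\Z_{2k}$ is $\ch(E)$ for some field theory $E$ over $M$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm} and Corollary~\ref{cor} from Propositions~\ref{prop:int} and~\ref{prop:real}]
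The Pontryagin character of a generator of $\pi_{4k}\KO$ is $1$ for $k$ even and $2$ for $k$ odd. So $\Gamma_k$ is the character of the subgroup $\pi^{4k}_s(M)\cdot\pi_{4k}\KO\subset\KO(M)$. If $x\in\cI(M)$, each Fourier coefficient of $\nu(M)x$ lies in $\bigoplus\Gamma_k$. Expanding in bases of the $\Gamma_k$ shows that $\nu(M)x\in\bigoplus\Gamma_k\otimes\MF^\Z_{2k}$. This proves the two inclusions.

For a stable wedge of spheres, the subgroups above generate $\KO(M)$ modulo torsion, so $\nu(M)=1$. For $p$ odd, the stable stems have no $p$-torsion below degree $2p-3$. If $2p+2>\dim M$, every class in $\H^{4k}(M;\Z_{(p)})$ therefore lifts to stable cohomotopy. Induction on the Atiyah--Hirzebruch filtration shows that the subgroups generate $\KO(M)_{(p)}$.

For $p\ge5$ the same induction applies to $\TMF$, since $\pi_*\TMF_{(p)}=\MF^\Z_{*/2}\otimes\Z_{(p)}$. Finally, $m\Delta$ is in the image of $\pi_{24}\TMF$ only if $24$ divides $m$; see~\cite[Proposition~4.6]{Hop} and~\cite{BR}.
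\end{proof}

\begin{rmk}
The case $M={\rm pt}$ of Theorem~\ref{thm} is~\cite[Theorem~1.15]{ST11}, where a proof is outlined. Maps from field theories to $\KO(M)(\!(q)\!)$ go back to~\cite{ST04,Che}. The closest earlier result is~\cite[Theorem~1.1]{BE2}, which gives a class in $\KO_{\MF}(M)$ for reflection positive theories that take values in vector bundles and admit energy cutoffs. Proposition~\ref{prop:int} needs none of these hypotheses, although its use of cutoffs follows~\cite{BE2,BE3}. The examples in~\cite{BE2} are defined only on nearly constant cylinders and tori, whereas ours are defined on all bordisms.
\end{rmk}

\begin{rmk}
Free fermions were proposed as a source of elliptic Euler classes in~\cite{ST04}. Our coupling is the standard $\mathcal{N}=(0,1)$ superpotential (see~\cite{GJFW}), and its partition function is a version of the Thom form of Mathai and Quillen~\cite{MQ}. The direct limits along collars in \S\ref{sec:thick} are adapted from Kontsevich and Segal~\cite{KS}. The Dolbeault complex in \S\ref{sec:tori} is a variant of the one used in~\cite[\S3]{BE1} to compute elliptic cohomology. Some failure of the kind in Corollary~\ref{cor} is suggested by the discrepancy between $48$- and $576$-periodicity noted in~\cite[\S1.6]{ST11}.
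\end{rmk}

\subsection{Conventions for supermanifolds and field theories}\label{sec:conv}
We use $cs$-supermanifolds and $S$-points as in~\cite{BE1}. The group $G=\mathbb{E}^{2|1}\rtimes{\rm Spin}(2)$ acts on $\R^{2|1}$ by
$$
(w,\bar w,\eta,u)\cdot(z,\bar z,\theta)=(w+u^2z,\ \bar w+u^{-2}\bar z+u^{-1}\eta\theta,\ \eta+u^{-1}\theta).
$$
We write $z=\sigma+iy$. The \emph{flip} is the element $u=-1$, and $r$ is the rotation $u=i$. The Lie superalgebra of $G$ is spanned by
$$
P=\partial_z,\quad\bar P=\partial_{\bar z},\quad Q=\partial_\theta+\theta\partial_{\bar z},\quad J=2z\partial_z-2\bar z\partial_{\bar z}-\theta\partial_\theta,
$$
with $Q^2=\bar P$, $[J,P]=-2P$, $[J,\bar P]=2\bar P$ and $[J,Q]=Q$. A Euclidean family over $S$ has charts in $S\times\R^{2|1}$ whose transitions are maps from open subsets of $S$ to $G$.

Field theories are those of~\cite[\S2, \S4]{ST11}. An object of the bordism category is a family of closed cooriented hypersurfaces modeled on $\{z=\bar z\}$, with the germ of a collar mapping to $M$. Locally on $S$ it is a union of \emph{circles}. A circle is the quotient of the model by a real translation $\ell$ (Ramond), or by $\ell$ composed with the flip (Neveu--Schwarz). Its parametrizations by this model differ by real translations and the flip. Composing a parametrization of $Y$ with $r$ parametrizes $\overline Y$, the circle with the opposite coorientation.

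By Gauss--Bonnet, a connected bordism is a torus or a \emph{strip}. A strip is the region between the translates of a model circle by $g_0,g_1\in\mathbb{E}^{2|1}(S)$. In the Neveu--Schwarz case the $g_i$ have no odd part, since the translated circles must be preserved by the holonomy. According to the coorientations of its ends, a strip is a cylinder, an incoming elbow or an outgoing elbow. It is \emph{thick} if its reduced width is positive. Outgoing elbows are always thick; the other strips may have width zero.

The target consists of sheaves of complete locally convex $\Z/2$-graded modules, which need not be locally free~\cite[Remark~3.16]{ST11}. We describe these by their global sections, on which $C^\infty(S)$ acts jointly continuously. Tensor products and base change are completed projective tensor products over $C^\infty(S)$. The flip acts as the grading involution.

\section{The moduli space of super Euclidean tori}\label{sec:tori}

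This section proves Theorem~\ref{thm2} and supplies the description of tori needed in \S\ref{sec:constr}. Let $\Lat$ be the space of based lattices $(\ell_1,\ell_2)$, so that $\tau=\ell_1/\ell_2$ lies in the upper half plane. Put $v=(\ell_1\bar\ell_2-\bar\ell_1\ell_2)/2i$.

\subsection{Tori with nilpotent rotational holonomy}

\begin{lem}\label{lem:tori}
Locally on $S$, a family of closed connected Euclidean supermanifolds is the quotient of $S\times\R^{2|1}$ by commuting elements $h_1,h_2\in G(S)$, unique up to the action of $G(S)\times\SL_2(\Z)$. For even spin structures, the $h_j$ are conjugate to lattice translations composed with flips. For the odd spin structure, $h_j=\exp X_j$ with
\begin{equation}\label{eq:X}
X_j=\ell_jP+\bar\ell_j\bar P+\lambda_jQ+c\,\ell_jJ,\qquad c=\frac{\lambda_1\lambda_2}{2iv},
\end{equation}
and every $S$-point $(\ell_j,\bar\ell_j,\lambda_j)$ of $\Lat\times\R^{0|2}$ occurs.
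\end{lem}

\begin{proof}
The reduced fibers are closed oriented flat surfaces, hence quotients of the plane by lattices. So the developing map is a local isomorphism that is bijective on reduced spaces, and is an isomorphism. Isometries lift to elements of $G(S)$. This gives the first statement, with $u_{\rm red}=\pm1$ for both $h_j$.

The spin structure is odd when both signs are positive. Then $h_j$ acts unipotently on the span of $1,z,\bar z,\theta$. It therefore has a logarithm $X_j=\ell_jP+\bar\ell_j\bar P+\lambda_jQ+a_jJ$ with $a_j$ nilpotent. The $h_j$ commute exactly when
$$
[X_1,X_2]=-2(a_1\ell_2-a_2\ell_1)P+2(a_1\bar\ell_2-a_2\bar\ell_1-\lambda_1\lambda_2)\bar P+(a_1\lambda_2-a_2\lambda_1)Q
$$
vanishes. The first coefficient gives $a_j=c\,\ell_j$, and the second determines $c$. The third then vanishes automatically.

If one generator has $u_{\rm red}=-1$, it fixes a unique value of $\theta$, which the other must preserve. Conjugate this value to zero. Up to flips the generators are then $\exp X_j$ with $\lambda_j=0$, and so $c=0$.
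\end{proof}

\subsection{Invariant functions}
On a torus with odd spin structure, $X_1$ and $X_2$ generate a free isometric action of $T^2=\R^2/\Z^2$ with slice $\{z=\bar z=0\}$. A map $\Phi$ to $M$ is \emph{nearly constant} if it is invariant. Such a map is determined by its restriction $x+\theta\psi$ to the slice. Hence $\cT(M)$ is the quotient stack of $\Lat\times\R^{0|2}\times\Pi TM$ by $G\times\SL_2(\Z)$. The space $\mathcal{L}^{2|1}_0(M)$ is the locus $\lambda_1\lambda_2=0$ in this atlas.

Identify functions on the atlas with $\Omega^\bullet(M;\Omega^{0,*}(\Lat))$ by
\begin{equation}\label{eq:scale}
\dR x=v^{1/2}\psi,\qquad\dR\bar\ell_j=-2v^{1/2}\lambda_j.
\end{equation}
Let $A^q_k$ be the space of $\SL_2(\Z)$-invariant $(0,q)$-forms on $\Lat$ that are multiplied by $e^{-ik\vartheta}$ under rotation of lattices by $e^{i\vartheta}$.

\begin{lem}\label{lem:dolb}
Functions on $\cT(M)$ are the degree zero cocycles of the complex
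$$
C^n(M)=\bigoplus_{p+q-2k=n}\Omega^p(M;A^q_k),\qquad\mathbb{D}=\dR+\bar\partial.
$$
\end{lem}

\begin{proof}
An infinitesimal isometry $X$ acts by $\delta X_j=[X,X_j]$ and $\delta\Phi=X\Phi$. The fields $Q,J,X_1,X_2$ form a basis of the Lie superalgebra over $C^\infty(S)$, and the last two act trivially. Since $G$ is connected, it suffices to impose invariance under $J$ and $Q$.

The weights of $J$ on $\ell_j,\bar\ell_j,\lambda_j,\psi$ are $-2,2,1,-1$. So $J$ acts on $\Omega^p(M;A^q_k)$ by $2k-p-q$. Next put $\alpha=(\ell_1\lambda_2-\ell_2\lambda_1)/2iv$. Then $\ell_1X_2-\ell_2X_1=2iv(\bar P+\alpha Q)$, so $\bar P\Phi=-\alpha Q\Phi$. Taking $X=\epsilon Q$ with $\epsilon$ odd gives the derivation
\begin{gather*}
\widehat Q\ell_j=0,\qquad\widehat Q\bar\ell_j=-2\lambda_j,\qquad\widehat Q\lambda_j=-c\,\ell_j=\alpha\lambda_j,\\
\widehat Qx=\psi,\qquad\widehat Q\psi=\alpha\psi,\qquad\widehat Qv=-2\alpha v.
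\end{gather*}
It annihilates $v^{1/2}\psi$ and $v^{1/2}\lambda_j$. By~\eqref{eq:scale}, $v^{1/2}\widehat Q=\dR+\bar\partial$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm2}}
By Lemma~\ref{lem:tori}, the points of $\cT(M)$ are closed bordisms. So a field theory restricts to a function on $\cT(M)$.

The quotient $\Lat/\SL_2(\Z)$ is the complement of the discriminant in $\C^2$, which is Stein. By Cartan's Theorem~B and averaging over rotations, $A^*_k$ is a resolution of $\MF_k$. By the Poincar\'e lemma on $M$, the total complex of $\Omega^\bullet(-;A^*_k)$ is then a fine resolution of the constant sheaf $\MF_k$. Hence $\H^0(C^\bullet(M))=\H(M;\MF)$. This isomorphism takes the class of the component with $q=0$, as does~\eqref{eq:BE}.

Concordant cocycles are cohomologous, by integration over the interval. Conversely, $F+\mathbb{D}(tF')$ is a concordance from $F$ to $F+\mathbb{D}F'$. This proves the bijection.

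Finally, $\dR\bar\tau$ and $\bar\partial v$ form a frame of $(0,1)$-forms on $\Lat$. Write a cocycle as
$$
F=Z+\dR\bar\tau\,Z_{\bar\tau}+\bar\partial v\,Z_v+\dR\bar\tau\,\bar\partial v\,Z_{\bar\tau v}.
$$
Setting $\lambda_1\lambda_2=0$ discards the last term and leaves the triple of~\cite{BE1}, up to sign conventions. The coefficient of $\dR\bar\tau\,\bar\partial v$ in $\mathbb{D}F=0$ is
$$
\partial_{\bar\tau}Z_v-\partial_vZ_{\bar\tau}=-\dR Z_{\bar\tau v}.\eqno\qed
$$

\begin{rmk}\label{rmk:S3}
Let $\omega$ be a volume form on $S^3$ and $h$ a smooth, nonholomorphic modular form of weight~$2$. The triple $(0,0,\ell_2^{-2}h\,\omega)$ is an invariant function on $\mathcal{L}^{2|1}_0(S^3)$ with zero image under~\eqref{eq:BE}. Its secondary class is nonzero. So it is not concordant to zero, or to the restriction of any field theory.
\end{rmk}

\section{Integrality of partition functions}\label{sec:int}

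The goal of this section is Proposition~\ref{prop:int}. Fix a field theory $E$.

\subsection{The values on nearly constant cylinders}
Let $Y$ be the family over $\Pi TM$ of Ramond circles of length $1$ with map $x+\theta\psi$. Put $\cA=C^\infty(\Pi TM)=\Omega^\bullet(M)$, where in this section we use $\dR x=\psi$. Put $V=E(Y)$ and $V'=E(\overline Y)$. The elbow of width zero gives a continuous pairing $e\colon V'\times V\to\cA$. It makes $\cB=V\hot_\cA V'$ an algebra, with a supertrace and an action on $V$.

The cylinders given by translations $(w,\bar w,0)$ define a semigroup $U(w)$ on $V$, with $U(w+1)=U(w)$. For ${\rm Im}\,w>0$, such a cylinder is a composite of two elbows. So $U(w)$ comes from an element of $\cB$, whose supertrace is the value of $E$ on the torus with lattice $(w,1)$.

The cylinder $(0,0,\eta)$ covers the de~Rham flow on $\Pi TM$. It therefore defines an odd operator $\A$ on $V$ satisfying the Leibniz rule for $\dR$. The group law shows that $\A$ commutes with $U(w)$, and that $\partial_{\bar w}U=\pm\A^2U$.

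Real $w$ define a circle action. On its summand of weight $m$ we have
$$
U(w)=q^mU_t,\qquad\partial_tU_t=-\zeta\A^2U_t,\qquad q=e^{2\pi iw},\quad t={\rm Im}\,w,
$$
for a constant $\zeta=\pm2i$. Write the image of $E$ under~\eqref{eq:BE} as $\sum a_{k,m}q^m$ with $a_{k,m}\in\H^{2k}(M;\C)$. Since $v=t$, the scaling~\eqref{eq:scale} gives
\begin{equation}\label{eq:poly}
[\sTr\,U_t]=\sum_kt^ka_{k,m}.
\end{equation}

\subsection{Spectral cutoffs}

\begin{lem}\label{lem:spec}
Let $b\in\cB$ be even.
\begin{enumerate}
\item For $b'$ in a compact subset of $\cB$, the forms $\sTr(b'b^Nb')$ grow at most exponentially in $N$.
\item On the fiber at $x\in M$, the eigenvalues of $b$ accumulate only at zero. If none has modulus $\rho>0$, then near $x$ there is a spectral projection $\Pi\in\cB$ for the eigenvalues of modulus greater than $\rho$. The module $\Pi V$ is finitely generated and projective, and $\sTr((1-\Pi)b^N)=O(\rho^N)$ uniformly.
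\end{enumerate}
\end{lem}

\begin{proof}
Work over a closed ball, and let $\cA_k$ be the Banach algebra of $C^k$ forms. By continuity of $e$, there are increasing continuous seminorms $p_k$ on $V'$ for which
$$
|v|_k=\sup\{\|e(v',v)\|_{C^k}:p_k(v')\le1\}
$$
is a continuous seminorm on $V$. The completion $V^k$ is a Banach $\cA_k$-module. Given a continuous seminorm on $\cB$, the expression $b'Tb'$ is bounded in it by a multiple of the operator norm of $T\in{\rm End}_{\cA_k}(V^k)$, once $k$ is large. Indeed, $T$ enters only through the forms $e(v',Tv)$. This proves (1).

On $V^k$ write $b=F+\epsilon$, where $F$ factors through a free module of finite rank and $\|\epsilon\|$ is as small as we wish. For $|z|>\|\epsilon\|$, the operator $z-b$ is invertible exactly when the finite matrix over $\cA_k$ associated with $1-(z-\epsilon)^{-1}F$ is invertible. This is a pointwise and open condition. So the nonzero spectrum of $b$ is the union of the spectra of the compact operators $b_x$ on the fibers, and these spectra are upper semicontinuous in $x$. They do not depend on $k$, because $b_x$ maps the fiber of $V^0$ continuously to the fiber of each $V^k$.

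Since $\cB$ is complete, the first paragraph and the identity
$$
(z-b)^{-1}=z^{-1}+z^{-2}b+z^{-2}\,b(z-b)^{-1}b
$$
put the resolvent in $\C\oplus\cB$. Contour integration gives $\Pi$ and the estimate.

Finally, choose a finite sum $F$ of elementary tensors so close to $\Pi$ that $\Pi-\Pi F\Pi$ has spectrum in the open unit disc. Then $\Pi F\Pi$ is invertible in $\Pi\cB\Pi$. So $\Pi$ is itself a finite sum of elementary tensors, and its image is finitely generated and projective.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:int}}
Part (1) of the lemma, with $b=U(i)$, shows that the partition function grows at most exponentially in $t$. Hence $a_{k,m}=0$ for $m\ll0$. Now fix $m$. We construct a real virtual bundle whose character is $\sum_k(4\pi)^{-k}a_{k,m}$.

\smallskip\noindent\emph{The index bundle.}
Cover $M$ by finitely many balls $B_i$ carrying spectral projections $\Pi_i$ of $U_1$, for radii $1>\rho_1\ge\rho_2\ge\cdots$. On $V_i=\Pi_iV$, the operator $\A$ is a super connection of finite rank and $U_t=\exp(-t\zeta\A^2)$.

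Reduce modulo forms of positive degree. This gives vector bundles $\uV_i^\pm$, the component $a\colon\uV_i^+\to\uV_i^-$ of $\A$, and the reduction $H$ of $\zeta\A^2$. For $i<j$ we have $\uV_j=\uV_i\oplus\uV_{ij}$ over $B_i\cap B_j$. On $\uV_{ij}$ the spectrum of $H$ has positive real part, so $a$ is invertible there.

Let $\chi_i$ be a partition of unity for the balls. The open sets $O_j=B_j\setminus\bigcup_{i>j}{\rm supp}\,\chi_i$ cover $M$. Below we choose some metrics and lifts compatibly with all the splittings. Such choices exist near each point and form convex sets, so they patch by a partition of unity after slightly shrinking the cover.

Frames of the $\uV_i^-$, multiplied by $\chi_i$, define maps $s\colon\C^N\to\uV^-_j$ over each $O_j$. The map $a+s\colon\uV_j^+\oplus\C^N\to\uV_j^-$ is onto, and its kernel $K$ does not depend on $j$. So $K$ is a vector bundle on $M$.

\smallskip\noindent\emph{The real structure.}
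The rotation $r$ identifies $\overline Y$ with $Y$, over an automorphism of $\Pi TM$ that fixes $M$. So $e$ induces bilinear forms on $\uV_j^\pm$. They are symmetric: exchanging the ends of the elbow introduces the Koszul sign and the flip $r^2$, which cancel. Rotating the cylinders shows that $U(w)$ is symmetric, and that $a^T$ is a nonzero constant times the other component of $\A$. Thus $\Pi_j$ is symmetric, and the forms are nondegenerate because $\Pi_j\in\cB$.

Rescale the form on $\uV_j^-$ so that $a^Ta=H$. Then $\hat a=aH^{-1/2}$ is orthogonal on each $\uV_{ij}$. Choose hermitian metrics for which the splittings are orthogonal and $\hat a$ is unitary. Polar decomposition of the bilinear forms gives real structures preserved by the splittings and by $\hat a$. Take the frames defining $s$ to be real.

The map $a+s$ stays surjective along the straight line from $a$ to the real operator $\sum\chi_i\hat a(1-\Pi_i)$, and its kernels still glue. Hence $K$ is the complexification of a real bundle.

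\smallskip\noindent\emph{The Chern character.}
Give $L=\C^N\oplus K$ the grading in which $K$ is odd, and choose a connection $\nabla$ on it. The map $(v,w)\mapsto(w,(\chi_i\Pi_iv)_i)$ embeds $K$ in a trivial bundle. A left inverse gives compatible retractions $\pi\colon\uV^+_j\oplus\C^N\to K$. So
$$
a'=(a+s,\pi)\colon\uV_j^+\oplus\C^N\to\uV_j^-\oplus K
$$
is an isomorphism. Put $\kappa=\sum\chi_i\Pi_i$ and $H'=\kappa+(1-\kappa)H$, extended by the identity on $K$. The spectrum of $H'$ has positive real part.

The odd endomorphism of $\uV_j\oplus L$ with components $a'$ and $\zeta^{-1}a'^{-1}H'$ agrees with the reduction of $\A$ on $\uV_{ij}$ over $O_i\cap O_j$. Lift its difference from the reduction of $\A\oplus\nabla$ to compatible odd $\cA$-linear endomorphisms $B$ that vanish on $V_j\cap\ker\Pi_i$ over $O_i\cap O_j$. For $0\le\mu\le1$, the forms
$$
\sTr\exp\big(-t\zeta(\A\oplus\nabla+\mu B)^2\big)\big|_{V_j\oplus L}+\sTr((1-\Pi_j)U_t)
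$$
agree on overlaps. Their derivatives in $\mu$ are exact, by the usual transgression formula~\cite[\S1.5]{BGV}, whose primitives also agree on overlaps.

For $\mu=1$ these forms tend uniformly to zero as $t\to\infty$ through the integers. For $\mu=0$ their class is a polynomial in $t$, by~\eqref{eq:poly}. So this polynomial is zero, and
$$
\sum_ka_{k,m}=[{\rm Tr}_K\exp(-\zeta\nabla^2)]-N.
$$
Here $-\zeta=\mp4\pi\cdot\frac{i}{2\pi}$, and the sign is immaterial because $K$ is real. Thus $\sum_k(4\pi)^{-k}a_{k,m}$ lies in $\ph(\KO(M))$. \qed

\section{Field theories from framed immersions}\label{sec:constr}

The goal of this section is Proposition~\ref{prop:real}.

\subsection{Extending from thick strips}\label{sec:thick}

\begin{lem}\label{lem:thick}
Suppose we are given the following data over $M$, compatible with base change and isometries:
\begin{enumerate}
\item a module $\cV(Y)$ for each family of circles, on which the flip acts by the grading, and graded symmetric pairings $\cV(\overline Y)\hot\cV(Y)\to C^\infty(S)$;
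\item an even element $R(A)\in\cV(Y)\hot\cV(Y')$ for each thick strip with outgoing ends $Y,Y'$, independent of their order;
\item an even function $Z(T)$ for each family of tori.
\end{enumerate}
Assume that contracting $R(A)$ and $R(A')$ along a common circle gives $R(A\cup A')$. Assume also that contracting the two ends of $R(A)$ along an isometry gives $Z$ of the resulting torus. Then $Z$ is the partition function of a field theory.
\end{lem}

\begin{proof}
Work locally on $S$, where collars have a uniform width. Let $Y_\epsilon$ be the circle parallel to $Y$ at distance $\epsilon$ on the incoming side. Contraction with $R$ turns thick cylinders into module maps. Define
$$
E(Y)=\mathop{\rm colim}_{\epsilon\to0}\cV(Y_\epsilon).
$$
Explicitly, complete the algebraic colimit in all seminorms $p$ that are continuous on each term and satisfy $p(fv)\le\|f\|\,p(v)$ for some continuous seminorm on $C^\infty(S)$. The result depends only on the germ of the collar. It commutes with base change, which is a left adjoint, so the local definitions glue. There is a natural map $E(Y)\to\cV(Y)$. Send disjoint unions to tensor products.

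For any cylinder from $Y$ to $Y'$ and $\epsilon'<\epsilon$, the strip from $Y_\epsilon$ to $Y'_{\epsilon'}$ is thick. These strips define $E(Y)\to E(Y')$. An incoming elbow is a cylinder followed by an elbow of width zero. To the latter we assign the pairing, composed with the natural maps. An outgoing elbow stays thick when shortened slightly at both ends, and we assign to it the image of $R$ of the shortened strip. To tori we assign $Z$. The first gluing law makes these assignments independent of choices, and shows that mapping cylinders of isometries act as the isometries do.

It remains to check composition. Continuous maps out of a tensor product of the $E(Y)$ are determined on the tensor products of the $\cV(Y_\epsilon)$. There, the composite along a chain of strips is an iterated contraction of elements $R$ for thick strips that tile the glued surface. The first gluing law identifies it for open chains, and the two laws together identify it for closed chains.
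\end{proof}

Taking direct sums of such data adds the functions $Z$. So it suffices to realize one class $f\cdot\xi$, where $\xi$ is the image of an element of $\pi_s^n(M)$, $n=4k$, and $f\in\MF^\Z_{2k}$ is divisible by $2$ if $k$ is odd. We fix these from now on.

\subsection{The spaces of states}

\begin{lem}\label{lem:states}
There are graded Hilbert spaces $\cH^{\rm R}$ and $\cH^{\rm NS}$, with an even self-adjoint operator $L_0$ and bounded odd operators $\gamma^a_m$ for $1\le a\le n$. Here $m\in\Z$ on $\cH^{\rm R}$ and $m\in\Z+\frac12$ on $\cH^{\rm NS}$. They satisfy:
\begin{enumerate}
\item $[\gamma^a_m,\gamma^b_{m'}]=2\delta^{ab}\delta_{m,-m'}$ and $[L_0,\gamma_m^a]=m\gamma_m^a$;
\item $L_0$ is bounded below with multiplicities $e^{O(\sqrt m)}$, and $e^{2\pi iL_0}$ is the identity on $\cH^{\rm R}$ and the grading on $\cH^{\rm NS}$;
\item there are real structures preserved by the grading and $L_0$, with $(\gamma^a_m)^T=\gamma^a_{-m}$;
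\item for some $\Gamma_0(2)$-invariant function $\varphi$,
\begin{gather*}
\sTr_{\rm R}(\gamma_0^1\cdots\gamma_0^n\,q^{L_0})=2^{n/2}f(\tau),\\
{\rm Tr}_{\rm R}\,q^{L_0}=\varphi(\tau),\qquad\sTr_{\rm NS}\,q^{L_0}=\varphi(-1/\tau).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
We tensor the Fock spaces of $n$ fermions with real graded multiplicity spaces. The Ramond ground states form a graded Clifford module of dimension $2^{n/2}$. It is real for $k$ even, and twice it is real for $k$ odd. In the second case we carry out the construction for $f/2$ and double it.

Put $p_\pm=\prod_{m\ge1}(1\pm q^m)$ and $p_{\rm NS}=\prod_{m\ge1}(1+q^{m-1/2})$. It suffices to find $\varphi$ for which the three series
\begin{equation}\label{eq:three}
\frac12\Big(\frac{\varphi}{2^{n/2}p_+^n}\pm\frac{f}{p_-^n}\Big),\qquad\frac{\varphi(-1/(\tau+1))}{p_{\rm NS}^n}
\end{equation}
have nonnegative integer coefficients. The first two are then the characters of the even and odd Ramond multiplicity spaces. The third is the character of the Neveu--Schwarz one, graded by $e^{2\pi iL_0}$.

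The function $t=2^{12}\Delta(2\tau)/\Delta(\tau)=2^{12}qp_+^{24}$ is $\Gamma_0(2)$-invariant, and $t(-1/(\tau+1))=-q^{-1/2}p_{\rm NS}^{24}$. Every element of $\MF^\Z_{2k}$ is an integral combination of monomials $E_4^aE_6^b\Delta^i$ with $a,b\ge0$, and so with $12i\le n/2$. Modulo $2$ we have $E_4\equiv E_6\equiv1$ and $\Delta\equiv qp_+^{24}$. Hence $f\equiv\sum b_i(qp_+^{24})^i$ for finitely many integers $b_i$ with $12i\le n/2$. For
$$
\varphi_0=\sum b_i\,2^{n/2-12i}\,t^i,
$$
the series~\eqref{eq:three} are integral. They have poles of finite order and coefficients $e^{O(\sqrt m)}$.

Now take $\varphi=\varphi_0+2Nt^{2a}j^b$ with $48a>n$. The new term contributes integral series to~\eqref{eq:three}. Their coefficients are at least those of $Nq^{2a}j^b$ and $Nq^{-a}(1+q^{1/2})j^b$, respectively. The coefficient of $q^m$ in $j^b$ is positive for $m\ge-b$ and exceeds $e^{\sqrt{bm}}$ for large $m$. So choosing first $b$ and then $N$ large makes~\eqref{eq:three} nonnegative.
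\end{proof}

From here on $\cH$ denotes the Fr\'echet space of smooth vectors for $L_0$ in either sector. Let $\beta$ be the bilinear form on $\cH$ given by the real inner product on the even part and $i$ times the real inner product on the odd part. For $\phi^a(\sigma)=\sum\phi^a_me^{2\pi im\sigma/\ell}$ with odd coefficients in $C^\infty(S)$, put $\gamma(\phi)=(\ell/2i)^{1/2}\sum\phi_m^a\gamma_m^a$. This is an even nilpotent operator on $C^\infty(S)\hot\cH$. With $\check\phi(\sigma)=\phi(-\sigma)$, parts (1) and (3) of the lemma give
\begin{equation}\label{eq:car}
[\gamma(\phi),\gamma(\phi')]=i\int_0^\ell\langle\phi,\phi'\rangle\,d\sigma,\qquad\beta(\gamma(i\check\phi)v,v')=-\beta(v,\gamma(\phi)v').
\end{equation}

To a parametrized circle $Y$ assign $C^\infty(S)\hot\cH$. Let translation by $\sigma$ act by $e^{2\pi i\sigma L_0/\ell}$ and the flip by the grading. By part (2), the resulting module does not depend on the parametrization. Pair the modules of $\overline Y$ and $Y$ by $\beta$, using parametrizations that differ by $r$. This pairing is graded symmetric, because $\beta$ is symmetric and $r^2$ is the flip.

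\subsection{Strips and tori mapping to $\R^n$}
A \emph{spinor} is given in charts by a function $\Lambda$ that transforms as $\Lambda\mapsto u\cdot\Lambda\circ g$. The operator $D=\partial_\theta-\theta\partial_{\bar z}$ invariantly maps spinors to functions, and sections of the square of the spinor line to spinors. Since $D(\phi_0+\theta\phi_1)=\phi_1-\theta\partial_{\bar z}\phi_0$, its kernel consists of holomorphic functions of $z$. By the Dolbeault lemma, it has a continuous linear right inverse near any strip.

Let $A$ be a thick strip from $g_0$ to $g_1$. A subscript $i\in\{0,1\}$ will now denote restriction to the curve $\sigma\mapsto g_i\cdot(\sigma,\sigma,0)$. For a spinor $\phi$, choose $\kappa$ with $D\kappa=\phi$ and put
$$
\int_A\phi=\int_0^\ell(\kappa_1-\kappa_0)\,d\sigma.
$$
By Cauchy's theorem this does not depend on $\kappa$.

If an isometry $h$ closes $A$ up to a torus $T$ on which $\phi$ is defined, then
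\begin{equation}\label{eq:ber}
\int_A\phi=2i\int_T\phi,
\end{equation}
where the right side is the invariant Berezin integral for $d\sigma\,dy\,d\theta$. To see this, take a smooth step function $\rho(y)$, insert the partition of unity $\rho-h_*\rho$, and integrate by parts. One obtains $\int_T\phi=\int(h^*\kappa-\kappa)D\rho$. Here $h^*\kappa-\kappa$ is holomorphic with period $\int_A\phi$, and $\int D\rho\,dy\,d\theta=1/2i$.

Given a map $W\colon A\to\R^n$, choose an odd spinor $\Lambda$ with $D\Lambda=W$ and define
\begin{equation}\label{eq:U}
U(\Lambda)=\exp\Big(-\frac1{2i}\int_A\langle\Lambda,D\Lambda\rangle\Big)\,e^{-\gamma(\Lambda_1)}\,q^{L_0}\,e^{\gamma(\Lambda_0)},
\end{equation}
where $q=e^{2\pi i(z(g_1)-z(g_0))/\ell}$. This operator has a kernel in $C^\infty(S)\hot\cH\hot\cH$ with respect to $\beta$, because $q^{L_0}$ does and the other two exponentials of operators are finite sums.

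Next we define a function on tori $T$ with a map $W$ to $\R^n$. For even spin structures put $W^0=0$. For the odd one, let $W^0$ be the average of $W$ under $T^2$. In either case there is a unique odd spinor $\Lambda$ with $W=W^0+D\Lambda$, taken with average zero in the odd case. Indeed, $D$ is invertible on the nonzero Fourier modes modulo nilpotents, and hence invertible on them. Put
\begin{equation}\label{eq:Z}
Z(T,W)=Z^0\cdot\exp\Big(-\int_T\langle\Lambda,D\Lambda\rangle\Big),
\end{equation}
with $Z^0$ as follows. For even spin structures, $Z^0=\varphi(\tau)$, using any basis in which $h_1$ contains the flip and $h_2$ does not. Such bases form one $\Gamma_0(2)$-orbit. For the odd spin structure, let $(x,\psi)$ be the coordinates of the nearly constant map $W^0$, and put
\begin{equation}\label{eq:Z0}
Z^0=(-1)^k\,2^n\,\ell_2^{-n/2}f(\tau)\,e^{-v|x|^2}\prod_{a=1}^n\mathbb{D}(v^{1/2}x^a).
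\end{equation}
This is a $\mathbb{D}$-cocycle of degree zero, being a holomorphic modular form times a top form in the variables $v^{1/2}x^a$. By Lemma~\ref{lem:dolb}, $Z(T,W)$ is therefore invariant under all isometries, including those of tori with $\lambda_1\lambda_2\ne0$.

\begin{lem}\label{lem:amp}
The kernels of the operators~\eqref{eq:U} depend only on $(A,W)$. Together with~\eqref{eq:Z}, they satisfy the hypotheses of Lemma~\ref{lem:thick} over $\R^n$.
\end{lem}

\begin{proof}
The Baker--Campbell--Hausdorff formula and~\eqref{eq:car} introduce the boundary term $\int_AD\langle\Lambda',\Lambda\rangle$ when $\Lambda$ is replaced by $\Lambda+\Lambda'$. Combining it with the exponent in~\eqref{eq:U} gives
\begin{equation}\label{eq:shift}
U(\Lambda+\Lambda')=\exp\Big(-\frac1{2i}\int_A\langle\Lambda,D\Lambda+2D\Lambda'\rangle\Big)\,e^{-\gamma(\Lambda_1)}\,U(\Lambda')\,e^{\gamma(\Lambda_0)}.
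\end{equation}
If $D\Lambda'=0$, then $\Lambda'$ is holomorphic and $q^{L_0}\gamma(\Lambda'_0)=\gamma(\Lambda'_1)q^{L_0}$. So $U(\Lambda')=q^{L_0}$ and $U(\Lambda+\Lambda')=U(\Lambda)$. This shows independence of $\Lambda$.

The formula~\eqref{eq:U} is equivariant for translations and flips. Reversing the strip by $r$ preserves $q$ and the scalar factor, and replaces $(\Lambda_0,\Lambda_1)$ by $(i\check\Lambda_1,i\check\Lambda_0)$. By~\eqref{eq:car} this transposes $U$, so the kernel does not depend on the order of the ends. The first gluing law follows by using one $\Lambda$ on the union of two strips.

For the second law, close $A$ up to a torus and write $W=W^0+D\Lambda$ there. Choose $\Lambda'$ on $A$ with $D\Lambda'=W^0$, and apply~\eqref{eq:shift}. The factors $e^{\pm\gamma(\Lambda_i)}$ cancel in the trace, and $\int_T\langle\Lambda,W^0\rangle=0$. By~\eqref{eq:ber}, it remains to show that closing up $U(\Lambda')$ gives $Z^0$.

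For even spin structures take $\Lambda'=0$. Closing a Ramond strip with a flip gives ${\rm Tr}_{\rm R}\,q^{L_0}=\varphi(\tau)$. A Neveu--Schwarz strip can be closed without a flip, after multiplying the closing isometry by the holonomy of the circle. This gives $\sTr_{\rm NS}\,q^{L_0}=\varphi(-1/\tau)$, which is $Z^0$ computed in the basis $(h_2^{-1},h_1)$.

For the odd spin structure, $h_2$ is translation by $\ell$ and $h_1=(w,\bar w,\lambda)$. Take $g_0=1$ and $g_1=h_1$, and put $t=(w-\bar w)/2i$. Then $v=\ell t$ and $\alpha=-\lambda/2it$. We have
$$
W^0=x+(\theta-\lambda y/t)\psi,\qquad\Lambda'=2iy\,\psi+\theta(x-\lambda\psi\,y/t).
$$
Thus $\Lambda'_0=0$ and $\Lambda'_1=2it(\psi-\alpha x)$. The scalar exponent in~\eqref{eq:U} is $-v|x|^2$ plus a multiple of $\lambda\langle x,\psi\rangle$.

Only the product of all $n$ zero modes has nonzero supertrace against $q^{L_0}$. It contributes $\prod(\psi^a-\alpha x^a)$, which annihilates $\lambda\langle x,\psi\rangle$. So
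$$
\sTr\,U(\Lambda')=(2it)^n(\ell/2i)^{n/2}\,2^{n/2}f(\tau)\,e^{-v|x|^2}\prod_a(\psi^a-\alpha x^a).
$$
The formulas for $\widehat Q$ give $\mathbb{D}(v^{1/2}x)=v(\psi-\alpha x)$, so this equals~\eqref{eq:Z0}.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:real}}
If $n=0$, use Lemma~\ref{lem:amp} on each component of $M$. Assume $n>0$. By the Pontryagin--Thom construction and Hirsch's immersion theorem, $\xi$ is dual to an immersion $N\to M$ of a closed manifold with trivialized normal bundle of rank $n$; see~\cite{Wel}. Extend it to a local diffeomorphism $\iota\colon N\times\R^n\to M$. Let $O=N\times\{|x|<1\}$, and define
$$
\omega\colon O\to\R^n,\qquad\omega(p,x)=x/(1-|x|^2)^2.
$$

Choose finitely many smooth functions $\rho_i$, $i\in I$, with $\sum\rho_i^2=1$ near $\overline O$ and with $\iota$ injective on each support. Let $\cV(Y)$ be the module of \S4.2, tensored with the space of $\C^I$-valued smooth functions on the curve $\{\theta=0\}$ in $Y$. Pair such functions by averaging their dot product over the curve.

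A lift $\widetilde\Phi\colon Y\to O$ of the map to $M$ defines the function $e_{\widetilde\Phi}=(\rho_i\circ\widetilde\Phi)_i$. Distinct lifts differ at every point, so these functions are orthonormal. For a thick strip or a torus with a map $\Phi$ to $M$, define
\begin{equation}\label{eq:sum}
R(A)=\sum_{\widetilde\Phi}U(A,\omega\circ\widetilde\Phi)\otimes e_{\widetilde\Phi_0}\otimes e_{\widetilde\Phi_1},\qquad Z(T)=\sum_{\widetilde\Phi}Z(T,\omega\circ\widetilde\Phi).
\end{equation}
The sums run over the lifts of $\Phi$ to $O$, and $U$ stands for its kernel.

We check that these are smooth in families. At a given parameter there are finitely many lifts to $\overline O$. Each extends uniquely to nearby parameters as a lift to $N\times\R^n$. By compactness, all nearby lifts to $O$ arise in this way. So we must show that each term vanishes to infinite order as its lift approaches $\partial O$.

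Let $\delta>0$ be the minimum of $1-|x|^2$ on the reduced strip or torus. The term is unchanged near this parameter if we replace $\omega$ by a smooth function on $N\times\R^n$ that equals $\omega$ where $1-|x|^2\ge\delta/2$. We can choose this function with each $C^l$ norm bounded by a power of $\delta^{-1}$. The reduced scalar exponent in~\eqref{eq:U} or~\eqref{eq:Z} is $-\int|W|^2$. All other dependence on $W$ is polynomial in continuous linear functions of $W$. Hence every derivative of the term is bounded, in every seminorm, by
$$
C\delta^{-C}\exp\Big(-\int|W|^2\Big).
$$
The lift is uniformly Lipschitz, and the surface has width locally bounded below. So $|W|^2$ is at least a constant times $\delta^{-4}$ on a half disc of radius comparable to $\delta$. Thus $\int|W|^2\ge c\,\delta^{-2}$ for some $c>0$, and the term extends smoothly by zero.

When two strips are contracted, orthonormality selects the pairs of lifts that agree on the common circle. These are the lifts of the union. When one strip is closed up, it selects the lifts that descend to the torus. By Lemma~\ref{lem:amp}, the data~\eqref{eq:sum} satisfy the hypotheses of Lemma~\ref{lem:thick}. Let $E$ be the resulting field theory.

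On nearly constant tori $\Lambda=0$ in~\eqref{eq:Z}. By~\eqref{eq:Z0}, the component of Dolbeault degree zero of the partition function is
$$
(-1)^k\,2^n\,\ell_2^{-n/2}f(\tau)\cdot\iota_!\,\omega^*\big(v^{n/2}e^{-v|x|^2}\,\dR x^1\cdots\dR x^n\big),
$$
where $\iota_!$ sums over sheets. The Gaussian has integral $\pi^{n/2}$, so the last factor represents $\pi^{n/2}\xi$. Dividing by $(4\pi)^{n/2}$ gives $\ch(E)=(-1)^kf\cdot\xi$. Since $f$ may be replaced by $-f$, this proves the proposition. \qed

\begin{thebibliography}{GJFW}

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BE1]{BE1} D.~Berwick-Evans, \emph{Chern characters for supersymmetric field theories}, arXiv:2010.03663.

\bibitem[BE2]{BE2} D.~Berwick-Evans, \emph{How do field theories detect the torsion in topological modular forms?}, arXiv:2303.09138.

\bibitem[BE3]{BE3} D.~Berwick-Evans, \emph{The families analytic index for $1|1$-dimensional Euclidean field theories}, arXiv:2303.09207.

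\bibitem[BR]{BR} R.~Bruner and J.~Rognes, \emph{The Adams spectral sequence for topological modular forms}, Math. Surveys Monogr. 253, Amer. Math. Soc., 2021.

\bibitem[Che]{Che} P.~Cheung, \emph{Supersymmetric field theories and cohomology}, arXiv:0811.2267.

\bibitem[GJFW]{GJFW} D.~Gaiotto, T.~Johnson-Freyd and E.~Witten, \emph{A note on some minimally supersymmetric models in two dimensions}, arXiv:1902.10249.

\bibitem[Hop]{Hop} M.~Hopkins, \emph{Algebraic topology and modular forms}, Proceedings of the ICM (Beijing, 2002), Vol.~I, 291--317.

\bibitem[KS]{KS} M.~Kontsevich and G.~Segal, \emph{Wick rotation and the positivity of energy in quantum field theory}, Q. J. Math. 72 (2021), 673--699.

\bibitem[MQ]{MQ} V.~Mathai and D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986), 85--110.

\bibitem[ST04]{ST04} S.~Stolz and P.~Teichner, \emph{What is an elliptic object?}, London Math. Soc. Lecture Note Ser. 308 (2004), 247--343.

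\bibitem[ST11]{ST11} S.~Stolz and P.~Teichner, \emph{Supersymmetric field theories and generalized cohomology}, Proc. Sympos. Pure Math. 83 (2011), 279--340; arXiv:1108.0189.

\bibitem[Wel]{Wel} R.~Wells, \emph{Cobordism groups of immersions}, Topology 5 (1966), 281--294.

\end{thebibliography}

\end{document}
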